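\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mN}{\mathcal{N}}

\begin{document}

\title{Posterior contraction for support boundary recovery\\
without likelihood ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rei\ss\ and Schmidt-Hieber proved a general $L^1$-contraction theorem for the
posterior of the support boundary of a Poisson point process. We give a short
proof of this theorem, under each of their entropy conditions and with their
error bound. It needs no likelihood ratio, no dominating Poisson process and no
Bayes formula. The only facts used about the model are the probability that a
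region contains no point and the independence of disjoint regions.
\end{abstract}

\section{Introduction}

Let $N$ be a Poisson point process (PPP) on $[0,1]\times\R$ with intensity
\begin{align*}
  \lambda_f(x,y)=n\mathbf{1}(f(x)\le y),
\end{align*}
where the boundary $f\in L^1([0,1])$ is unknown and carries a prior $\Pi$. The
laws $P_f$ of $N$ are not mutually absolutely continuous, and the usual tests do
not remain powerful on $L^1$-balls. Rei\ss\ and Schmidt-Hieber
\cite[Theorem 2.3]{RSH} showed that a contraction theorem in the style of
\cite{GGV} holds nevertheless, with a one-sided prior mass condition. Their rates
for Gaussian and wavelet priors in \cite{RSH}, and for compound Poisson priors in
\cite{RSH2}, rest on this theorem.

The proof in \cite{RSH}, which is the only one we know of, first computes the
posterior. The change of measure formula for PPPs is extended to the infinite
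intensities at hand (Lemma 2.1 there). An auxiliary PPP dominating all $P_f$ is
then constructed, which leads to a reweighted Bayes formula (Lemma 2.2). This
formula is used in three separate estimates: for functions that fall below the
truth, for functions that exceed it, and for the complement of the sieve.

The aim of this note is to prove the theorem without computing the posterior. If
$f\le f_0$, then a sample from $P_f$ that happens to have no point below $f_0$ is
a sample from $P_{f_0}$. Averaging over $f$ shows that $P_{f_0}$ is at most a
constant multiple of the Bayesian marginal law of the data. Under the marginal
law, expected posterior probabilities are given by the definition of a
conditional distribution. One application of this definition, to a single event,
replaces the two lemmas and the three estimates.

Combining a test with a prior mass bound goes back to Schwartz \cite{Schwartz},
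and comparing the true law with the marginal law to Barron \cite{Barron}. The
general argument closest to ours is Kleijn's \cite[Sections 2 and 3]{Kleijn}. Building on
an inequality of Le Cam, he bounds the posterior under a localized marginal law
and passes to the true law by an asymptotic condition called remote contiguity.
Proposition \ref{prop.transfer} below is a finite-sample instance of that scheme.
Posteriors without a Bayes formula are also studied, by Wasserstein methods, in
\cite{CDFM}. From \cite{RSH} we keep the test built from lower brackets, the
quantity $S_[$ and the comparison of the entropy conditions. Our contribution is
to obtain the comparison of laws directly by conditioning on an empty region, and
to treat all alternatives with one event.

Section \ref{sec.general} states the results, and Appendix \ref{app.proofs}
contains the complete proofs. No result of \cite{RSH} is used.

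{\it Notation.} Put $(x)_+=\max(x,0)$ and $\int f=\int_0^1f(x)\,dx$. Elements of
$L^1=L^1([0,1])$ are represented by Borel functions and are compared almost
everywhere. Expectation under $P_f$ is denoted by $E_f$. An event is a measurable
set of point configurations, and $\mN(\delta,\mF,\|\cdot\|_\infty)$ is the number
of sup-norm balls of radius $\delta$ needed to cover $\mF$.

\section{General results on posterior contraction}
\label{sec.general}

\subsection{Void probabilities and the posterior}

For $g\in L^1$, let
\begin{align*}
  V_g=\big\{N:\ N(\{(x,y):y<g(x)\})=0\big\}
\end{align*}
be the event that no point lies below the graph of $g$. The model enters the
proof only through the following lemma.

\begin{lem}
\label{lem.void}
Let $f,g\in L^1$.
\begin{enumerate}
\item[(a)] $P_f(V_g)=e^{-n\int(g-f)_+}$. In particular, $P_f(V_g)=1$ if $g\le f$.
\item[(b)] If $f\le g$, then $P_f(\,\cdot\,|\,V_g)=P_g$.
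\end{enumerate}
\end{lem}

As in \cite{RSH}, the prior $\Pi$ is a Borel probability measure on a Polish
space $\Theta$ that is continuously embedded in $L^1$. The marginal law of the
data is
\begin{align*}
  P_\Pi=\int_\Theta P_f\,d\Pi(f).
\end{align*}
The integrand is continuous in total variation, because the restrictions of one
homogeneous PPP of intensity $n$ to the epigraphs of $f$ and $g$ differ with
probability at most $n\|f-g\|_1$. The posterior is the conditional distribution
of $f$ given $N$, which exists since $\Theta$ is Polish, cf.\
\cite[Section 1.3]{GV}. By definition, it is a Markov kernel satisfying
\begin{align}
  \int_G\Pi(B|N)\,dP_\Pi(N)=\int_BP_f(G)\,d\Pi(f)
  \label{eq.posterior}
\end{align}
for all events $G$ and all Borel sets $B\subset\Theta$. Our results hold for
every such kernel. In particular, they hold for the version that is computed in
\cite{RSH}.

\subsection{Main results}

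We recall two measures of complexity from \cite{RSH}. A {\it lower cover} of
$\mF\subset L^1$ is a countable family $(\ell_j)$ in $L^1$ such that each
$f\in\mF$ satisfies $\ell_j\le f$ for some $j$. The one-sided bracketing number
$\mN_[(\delta,\mF)$ is the least size of a lower cover in which this $j$ can
always be chosen with $\int(f-\ell_j)\le\delta$. Further,
\begin{align*}
  S_[(n,\mF,f_0)=\inf\sum_je^{-n\int(\ell_j-f_0)_+},
\end{align*}
with the infimum running over all lower covers of $\mF$.

\begin{thm}[Rei\ss\ and Schmidt-Hieber]
\label{thm.main}
Let $f_0\in L^1$, $\eps_n>0$, $A>0$ and $C,C',C''\ge1$. Suppose that the prior
and a Borel set $\Theta_n\subset\Theta$ satisfy
\begin{enumerate}
\item[(i)] $\mN(\eps_n,\Theta_n,\|\cdot\|_\infty)\le C''e^{C'n\eps_n}$;
\item[(ii)] $\Pi(f:\|f-f_0\|_1\le A\eps_n,\ f\le f_0)\ge e^{-Cn\eps_n}$;
\item[(iii)] $\Pi(\Theta_n^c)\le C''e^{-(A+C+1)n\eps_n}$.
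\end{enumerate}
Then, with $M=4C'+A+C+1$,
\begin{align*}
  E_{f_0}\big[\Pi\big(f:\|f-f_0\|_1\ge M\eps_n\,\big|\,N\big)\big]
  \le(2C''+1)e^{-n\eps_n}\le3C''e^{-n\eps_n}.
\end{align*}
The same bound holds if (i) is replaced by any one of
\begin{enumerate}
\item[(i.a)] $\mN(C'\eps_n,\Theta_n,\|\cdot\|_\infty)\le C''e^{C'n\eps_n}$;
\item[(i.b)] $\mN_[(2C'\eps_n,\Theta_n)\le C''e^{C'n\eps_n}$;
\item[(i.c)] $S_[\big(n,\{f\in\Theta_n:\int(f-f_0)_+\ge4C'\eps_n\},f_0\big)
\le C''e^{-n\eps_n}$.
\end{enumerate}
\end{thm}

The last three conditions are the relaxations allowed in
\cite[Theorem 2.3 and Proposition 2.6]{RSH}; the free constant of that
proposition is called $C'$ here. The theorem follows from one inequality.

\begin{prop}
\label{prop.transfer}
Suppose that $w:=\int_{\{f\le f_0\}}e^{-n\|f-f_0\|_1}\,d\Pi(f)>0$. Then
$P_{f_0}\le w^{-1}P_\Pi$, and for every event $G$ and every Borel set
$B\subset\Theta$,
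\begin{align}
  E_{f_0}\big[\Pi(B|N)\big]\le P_{f_0}(G^c)+\frac1w\int_BP_f(G)\,d\Pi(f).
  \label{eq.transfer}
\end{align}
\end{prop}

The first assertion also shows that any two versions of $\Pi(B|N)$ agree
$P_{f_0}$-almost surely. To prove the theorem, we let $G$ be the event that there
is no point below $f_0$, but at least one point below each member $\ell_j$ of a
lower cover. The first requirement is unlikely under boundaries that fall well
below $f_0$. The second is impossible under boundaries that lie above some
$\ell_j$. Taking the requirements one at a time in \eqref{eq.transfer} gives the
one-sided bounds of \cite[Propositions 2.4 and 2.5]{RSH}.

\begin{rem}
\normalfont
The introduction of \cite{RSH} anticipates analogous results for the regression
model $Y_i=f(i/n)+\xi_i$, $i=1,\dots,n$, with independent standard exponential
errors $\xi_i$. Our proof applies to this model as it stands, provided that
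$f\mapsto f(i/n)$ is measurable on $\Theta$. Read $\int h$ as
$n^{-1}\sum_ih(i/n)$, take norms and inequalities on the design points, and put
$V_g=\{\forall i:Y_i\ge g(i/n)\}$. Then Lemma \ref{lem.void}(a) is the formula
for the exponential tail, and (b) is the lack of memory of the exponential law.
Hence Theorem \ref{thm.main} holds for the empirical $L^1$-norm, with the same
constants.
\end{rem}

\appendix

\section{Proofs for Section \ref{sec.general}}
\label{app.proofs}

\begin{proof}[Proof of Lemma \ref{lem.void}]
Under $P_f$, the number of points below $g$ is Poisson with mean
$n\int(g-f)_+$, which gives (a). The remaining points are independent of this
number. If $f\le g$, they form a PPP with law $P_g$, and on $V_g$ they make up
all of $N$. This gives (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.transfer}]
For $f\le f_0$ and any event $D$, Lemma \ref{lem.void} yields
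\begin{align*}
  P_f(D)\ge P_f(V_{f_0})\,P_f(D\,|\,V_{f_0})=e^{-n\|f-f_0\|_1}P_{f_0}(D).
\end{align*}
Integrating over $\{f\le f_0\}$ gives $P_\Pi\ge wP_{f_0}$. Since
$0\le\Pi(B|N)\le1$, it follows that
\begin{align*}
  E_{f_0}\big[\Pi(B|N)\big]\le P_{f_0}(G^c)+\frac1w\int_G\Pi(B|N)\,dP_\Pi(N),
\end{align*}
and \eqref{eq.posterior} turns this into \eqref{eq.transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Write $s=(A+C+1)\eps_n$ and
\begin{align*}
  \mF=\Big\{f\in\Theta_n:\int(f-f_0)_+\ge4C'\eps_n\Big\},\qquad
  B=\big\{f\in\Theta:\|f-f_0\|_1\ge4C'\eps_n+s\big\}.
\end{align*}
Assume first {\it (i.c)}. Take any lower cover $(\ell_j)$ of $\mF$ and put
\begin{align*}
  G=V_{f_0}\setminus\bigcup_jV_{\ell_j}.
\end{align*}
By Lemma \ref{lem.void}(a) and the union bound,
$P_{f_0}(G^c)\le\sum_je^{-n\int(\ell_j-f_0)_+}$.

Let $f\in B\cap\Theta_n$. If $f\in\mF$, then $\ell_j\le f$ for some $j$, so
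$P_f(V_{\ell_j})=1$ and $P_f(G)=0$. If $f\notin\mF$, then $\int(f_0-f)_+\ge s$,
so $P_f(G)\le P_f(V_{f_0})\le e^{-ns}$. Together with {\it (iii)}, this gives
\begin{align*}
  \int_BP_f(G)\,d\Pi(f)\le e^{-ns}+\Pi(\Theta_n^c)\le(1+C'')e^{-ns}.
\end{align*}
By {\it (ii)}, $w\ge e^{-(A+C)n\eps_n}$. Inserting these bounds in
\eqref{eq.transfer} and taking the infimum over all lower covers, we obtain
\begin{align*}
  E_{f_0}\big[\Pi(B|N)\big]\le S_[(n,\mF,f_0)+(1+C'')e^{-n\eps_n}
  \le(2C''+1)e^{-n\eps_n}.
\end{align*}

It remains to check that {\it (i)} $\Rightarrow$ {\it (i.a)} $\Rightarrow$
{\it (i.b)} $\Rightarrow$ {\it (i.c)}. The first implication holds because
$C'\ge1$. For the second, subtract $C'\eps_n$ from the centres of the covering
balls. For the third, assign to each $f\in\mF$ one of the brackets from
{\it (i.b)}, with $\ell_j\le f$ and $\int(f-\ell_j)\le2C'\eps_n$. The assigned
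brackets form a lower cover of $\mF$ and satisfy
\begin{align*}
  \int(\ell_j-f_0)_+\ge\int(f-f_0)_+-\int(f-\ell_j)\ge2C'\eps_n.
\end{align*}
Therefore
$S_[(n,\mF,f_0)\le C''e^{C'n\eps_n}e^{-2C'n\eps_n}\le C''e^{-n\eps_n}$.
\end{proof}

\end{document}
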